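\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathbf}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Rotational symmetry of stable capillary surfaces of arbitrary genus in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A symmetry theorem is proved for stable, immersed capillary surfaces between two parallel planes in $\mb R^3$, without any hypothesis on the genus. If neither contact angle is acute, every such surface is a surface of revolution. If neither angle is obtuse, the same holds with the possible exception of certain tori with two boundary curves, at least one of which intersects itself. In particular, for every constant contact angle, all stable capillary surfaces with embedded boundary curves are Delaunay surfaces. This extends theorems of Ros for the right angle and of Ainouz--Souam for genus zero. A parity theorem for arbitrary pairs of angles is obtained along the way.
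\end{abstract}

\section{Introduction}
Consider the slab $S:=\{0\le x^3\le h\}\subset\mb R^3$ with lower plane $\Pi_1$ and upper plane $\Pi_2$. Let $M$ be a compact, connected, orientable surface with nonempty boundary, and let $\mf x:M\to S$ be a smooth immersion with $\mf x^{-1}(\partial S)=\partial M$. We write $\partial_jM:=\mf x^{-1}(\Pi_j)$.

\begin{definition}\label{d1}
The immersion $\mf x$ is a \emph{capillary surface with contact angles $\gamma_1,\gamma_2\in(0,\pi)$} if there are a unit normal $\mf N=(N^1,N^2,N^3)$ and a constant $H\ge0$ such that
\begin{equation}\label{cap}
\Delta\mf x=-2H\mf N\ \mbox{ on }M,\qquad N^3=\cos\gamma_1\ \mbox{ on }\partial_1M,\qquad N^3=-\cos\gamma_2\ \mbox{ on }\partial_2M.
\end{equation}
\end{definition}

For $H>0$ the angles are thus measured on the side to which the mean curvature vector points, as in \cite{AS}. Capillary surfaces are the critical points of area plus wetting energy under a volume constraint. They are called \emph{stable} if the second variation is nonnegative under this constraint; see Definition\,\ref{d2}. We are concerned with the question whether every stable capillary surface in $S$ is a surface of revolution.

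Embedded capillary surfaces in a slab are rotationally symmetric by Alexandrov reflection \cite{We1}. Immersed ones need not be, as Wente's annuli show \cite{We2}. The stability of the rotational examples was studied by Athanassenas \cite{Ath} and Vogel \cite{Vo}. In the two other classical containers, the stable immersed surfaces are known for every genus and every angle: the ball was settled by Wang and Xia \cite{WX}, the half-space by Souam \cite{So}. There they are umbilical, whereas a slab contains stable pieces of cylinders, catenoids, unduloids and nodoids. For the slab we know of two symmetry theorems for stable surfaces. The case $\gamma_1=\gamma_2=\frac\pi2$ follows from work of Ros \cite{Ros}, and genus zero was treated by Ainouz and Souam \cite{AS} for all angles. Moreover, Hong and Saturnino \cite{HS} carried Ros' harmonic vector fields over to capillary surfaces. This bounds the topology for non-obtuse angles but does not exclude genus one, and for obtuse angles the resulting boundary term has the wrong sign.

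We answer the question completely when $\gamma_1,\gamma_2\ge\frac\pi2$, and also when $H=0$. For $\gamma_1,\gamma_2\le\frac\pi2$ we answer it up to one topological type with a self-intersecting boundary curve. So for a constant contact angle of any size, the problem is solved in the class of immersions with embedded boundary curves. The cases which remain undecided are listed in Remark\,\ref{r1}.

Our starting point is the idea behind M\"uller's projectability theorem \cite{Mu}, which continues work of Hildebrandt and Sauvigny. If a translation preserves the support surface, the corresponding component of $\mf N$ satisfies exactly the boundary condition belonging to the second variation, even for non-perpendicular contact. Its truncations are therefore null directions, and stability turns this fact into topological information. In a slab, all horizontal components of $\mf N$ have this property. We use them three times: truncated along their nodal lines, through their common length, and as the components of the tangent field $\mf N\wedge\mf e_3$.

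Several other ingredients have known ancestors. Nodal domains of Jacobi fields were counted in \cite{RS,AS}, and those of the components of $\mf N$ are the shadows studied by Ghomi \cite{Gh}. Our scalar test functions are horizontal variants of the function of Barbosa and do Carmo \cite{BdC}. Testing with divergence-free tangent fields is taken from \cite{Ros}; we replace the harmonic fields by solutions of a Dirac equation and find these through the mod\,2 index of Atiyah and Singer \cite{AtS,At}.

Section\,2 contains the main result, Theorem\,\ref{t1}, and some preliminary formulas. In Section\,3 we evaluate the second variation on three families of test functions. Section\,4 derives two topological consequences of stability, and Section\,5 gives the proof of the theorem.

\section{Notations and main result}
We orient $M$ by $\mf N$ and put $JX:=\mf N\wedge X$ and $\rot X:=-\dv JX$ for tangent fields $X$. Let $A=d\mf N$ be the shape operator, so that $\operatorname{tr}A=2H$ and $\det A=K$. The Euler characteristic of $M$ is denoted by $\chi$, and the horizontal part of a vector $\mf v\in\mb R^3$ by $\bar{\mf v}$. We set
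$$w:=N^3,\qquad s:=|\bar{\mf N}|=\sqrt{1-w^2},\qquad q:=\bar{\mf x}\cdot\mf N,$$
$$\mf t:=\nabla x^3=\mf e_3-w\mf N,\qquad \mf y:=\bar{\mf x}-q\mf N.$$
Both $\mf t$ and $\mf y$ are tangent fields, and $|\mf t|=s$.

The surface is real analytic up to the boundary and extends analytically across it, see \cite[Section 6.7]{Mo}. Since $s>0$ on $\partial M$, the set $\{s=0\}$ has measure zero. On $\{s>0\}$ we use $\mf n:=\bar{\mf N}/s$ and the orthonormal frame $\tau_1:=\mf t/s$, $\tau_2:=J\tau_1$. The vector $\tau_2$ is horizontal. We write
$$A\tau_1=a\tau_1+b\tau_2,\qquad A\tau_2=b\tau_1+k\tau_2,\qquad a+k=2H.$$

On $\partial_jM$ let $\gamma:=\gamma_j$ and $\epsilon:=(-1)^{j+1}$, so that $\epsilon w=\cos\gamma$ and $s=\sin\gamma$. The exterior conormal is $\nu=-\epsilon\tau_1$. The function $\kappa:=k/\sin\gamma$ is the curvature of the planar boundary curves with respect to their normal $\mf n$. We put
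$$\ell_j:=\mbox{length}(\partial_jM),\qquad d_j:=\frac1{2\pi}\int_{\partial_jM}\kappa\ \in\mb Z.$$
Thus $d_j$ is the sum of the rotation indices of the curves in $\Pi_j$. Area and length elements are omitted throughout.

According to \cite{RS,AS}, the second variation is the quadratic form $Q(\varphi)=Q(\varphi,\varphi)$ given by
$$Q(\varphi,\psi):=\int_M\big\{\nabla\varphi\cdot\nabla\psi-|A|^2\varphi\psi\big\}-\int_{\partial M}a\cot\gamma\,\varphi\psi,\qquad\varphi,\psi\in H^1(M).$$
With $L:=\Delta+|A|^2$ and $B:=\partial_\nu-a\cot\gamma$, we have for smooth $\varphi$
\begin{equation}\label{green}
Q(\varphi,\psi)=-\int_M\psi L\varphi+\int_{\partial M}\psi B\varphi.
\end{equation}

\begin{definition}\label{d2}
A capillary surface is \emph{stable} if $Q(\varphi)\ge0$ for all $\varphi\in H^1(M)$ with $\int_M\varphi=0$. It is \emph{exceptional} if all of the following hold:
\begin{itemize}
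\item[(i)] $M$ has genus one and exactly one boundary curve in each plane;
\item[(ii)] $|d_1-d_2|=|d_1|+|d_2|=2$;
\item[(iii)] at least one of the two boundary curves is not embedded.
\end{itemize}
\end{definition}

\begin{theorem}\label{t1}
A stable capillary surface $\mf x:M\to S$ is a surface of revolution about a vertical axis in each of the following cases:
\begin{itemize}
\item[(a)] $H=0$;
\item[(b)] $H>0$ and $\gamma_1,\gamma_2\ge\frac\pi2$;
\item[(c)] $H>0$, $\gamma_1,\gamma_2\le\frac\pi2$, and $\mf x$ is not exceptional.
\end{itemize}
\end{theorem}

For equal angles this gives at once

\begin{corollary}\label{c1}
Let $\mf x$ be a stable capillary surface in a slab with constant contact angle $\gamma\in(0,\pi)$. If $\gamma<\frac\pi2$, assume that $\mf x$ is injective on each component of $\partial M$. Then $\mf x(M)$ is part of a Delaunay surface with vertical axis.
\end{corollary}

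\begin{remark}\label{r1}
Two cases with $H>0$ are not decided here: exceptional surfaces with an acute angle, and surfaces with one acute and one obtuse angle. We know of no stable non-rotational example in either case. Lemmas \ref{l3} and \ref{l4}, inequality (\ref{regime}) and Corollary\,\ref{c2} hold for all pairs of angles.
\end{remark}

We shall use the following two known results.
\begin{itemize}
\item[(A)] A stable capillary surface of genus zero in $S$, with arbitrary angles $\gamma_1,\gamma_2$, is a surface of revolution about a vertical axis \cite[Theorem 3.1]{AS}.
\item[(B)] A compact, stable, immersed capillary surface in a half-space is a spherical cap, for every contact angle \cite{So}.
\end{itemize}
The next two lemmas collect the elementary facts needed later.

\begin{lemma}\label{l1}
Let $\mf x$ be a capillary surface.
\begin{itemize}
\item[(i)] On $M$ we have $\nabla w=A\mf t$, $\nabla\mf t=-wA$, $L\mf N=0$ and $Lq=2H(1+w^2)-2s^2a$.
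\item[(ii)] On $\partial M$ we have $b=0$, the geodesic curvature is $\kappa\cos\gamma$, and
\begin{equation}\label{robin}
BN^1=BN^2=0,\qquad Bw=-\frac{\epsilon a}{\sin\gamma},\qquad Bq=\sin\gamma\cos\gamma.
\end{equation}
\item[(iii)] With the signed areas $W_j:=\frac12\int_{\partial_jM}\bar{\mf x}\cdot\mf n$, there hold
\begin{gather}
\int_Mw=W_1-W_2,\qquad 2H\int_Mw=\ell_1\sin\gamma_1-\ell_2\sin\gamma_2,\label{flux}\\
2H\int_Mq=\int_M(1+w^2)-2\sum_jW_j\cos\gamma_j,\label{mink}\\
Q(q)=-\int_Ms^4.\label{Qq}
\end{gather}
\item[(iv)] Let $\mf x$ be stable, and let $\varphi\in H^1(M)$ satisfy $\int_M\varphi=0$ and $Q(\varphi)=0$. If $\varphi$ vanishes on a nonempty open set, then $\varphi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first three relations are standard. The last follows from $q=\mf x\cdot\mf N-x^3w$ and $L(\mf x\cdot\mf N)=2H$.

(ii) As $w$ is locally constant on $\partial M$, we get $b=0$ and $\partial_\nu\mf N=a\nu$. The geodesic curvature is $\tau_2\cdot\nabla_{\tau_2}\nu=k\cot\gamma$. Now (\ref{robin}) follows from $\bar\nu=\cot\gamma\,\bar{\mf N}$ and $\nu\cdot\mf e_3=-\epsilon\sin\gamma$.

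(iii) We have $\nabla q=A\mf y-w\mf t$ and $\dv\mf y=1+w^2-2Hq$. For a smooth function $\alpha=\alpha(w)$, the field $Z:=\alpha\mf y-\alpha'q\,\mf t$ therefore satisfies
\begin{align*}
\dv Z&=\alpha(1+w^2-2Hq)+\alpha'w(s^2+2Hq)-\alpha''qs^2a,\\
Z\cdot\nu&=(\alpha\cot\gamma+\epsilon\alpha'\sin\gamma)\,q.
\end{align*}
The choices $\alpha=w$ and $\alpha=1$ give the first part of (\ref{flux}) and (\ref{mink}). The second part of (\ref{flux}) is the divergence theorem for $\mf t$. For $\alpha=w^2-1$ we find $\dv Z=qLq-s^4$ and $Z\cdot\nu=qBq$, so that (\ref{green}) yields (\ref{Qq}).

(iv) The function $\varphi$ minimizes $Q$ under the constraint. Hence $L\varphi$ is constant. The constant is zero, and unique continuation applies.
\end{proof}

The poles $\pm\mf e_3$ do not belong to $\mf N(\partial M)$. Let $n_+\in\mb Z$ be the mapping degree of $\mf N:M\to\mb S^2$ over $\mf e_3$.

\begin{lemma}\label{l2}
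We have
\begin{equation}\label{deg}
2n_+=\chi+d_1-d_2.
\end{equation}
If $G$ is odd, continuous and piecewise smooth on $[-1,1]$, then
\begin{equation}\label{GB}
\int_MG'(w)K=2\pi\chi\,G(1)-2\pi\sum_jd_jG(\cos\gamma_j).
\end{equation}
\end{lemma}

\begin{proof}
First let $G$ be continuous and piecewise smooth with $G(\pm1)=0$, and write $G=(1-w^2)\beta(w)$. The Codazzi equation and $A(2H-A)=K\,\mathrm{Id}$ give
$$\dv\big(\beta(w)(2H-A)\mf t\big)=(\beta's^2-2\beta w)K=G'(w)K.$$
Hence $\int_MG'(w)K=-\int_{\partial M}\epsilon\kappa G(w)$. A general $G$ differs from such a function by an affine one, and the Gauss--Bonnet theorem leads to
$$\int_MG'(w)K=\pi\big(G(1)-G(-1)\big)\chi+\pi\big(G(1)+G(-1)\big)(d_1-d_2)-\int_{\partial M}\epsilon\kappa G(w).$$
For odd $G$ this is (\ref{GB}). If $G$ is supported near $1$ and $G(1)=1$, the left-hand side equals $2\pi n_+$, and we obtain (\ref{deg}).
\end{proof}

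\section{The second variation for three families of test functions}
The function $q$ is the normal speed of the horizontal dilations. By (\ref{Qq}) it is always a negative direction of $Q$. We correct its mean value in two different ways. The first uses the length $s$ of $(N^1,N^2)$ and produces no boundary terms.

\begin{prop}\label{p1}
Let $H>0$, $\lambda\ge0$, and $R:=\frac1{2H}\big(s\pm\sqrt{s^2+4H\lambda}\,\big)$ with either sign. Then
\begin{equation}\label{nod}
Q(q-sR)=-\int_M\frac{s^4+4H\lambda}{s^2+4H\lambda}\big\{(s-Rk)^2+R^2b^2\big\}.
\end{equation}
If this quantity vanishes, then $\mf x$ is a surface of revolution about a vertical axis.
\end{prop}

\begin{proof}
\begin{enumerate}
\item
The functions $s$ and $R$ are Lipschitz continuous on $M$. From $s\nabla s=-wA\mf t$ and $Lw=0$ we get $sLs=k^2+b^2$ on $\{s>0\}$, and (\ref{robin}) gives $Bs=0$. Integrating the divergence of the Lipschitz field $R^2s\nabla s$, we find
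$$Q(sR)=\int_M\big\{s^2|\nabla R|^2-R^2(k^2+b^2)\big\}.$$
The field $Rsw\,\mf t$ has conormal component $-sR\,Bq$, and $\dv(sw\,\mf t)=s(s^2-w^2)a-2Hsw^2$. Thus (\ref{green}) yields
$$Q(q,sR)=-\int_M\big\{sRLq+\dv(Rsw\,\mf t)\big\}=-\int_M\big\{sRk+sw\,\mf t\cdot\nabla R\big\}.$$
Together with (\ref{Qq}), we arrive at
\begin{equation}\label{genR}
Q(q-sR)=\int_M\big\{|s\nabla R+w\mf t|^2-(s-Rk)^2-R^2b^2\big\}.
\end{equation}
\item
Differentiating $HR^2-sR=\lambda$ gives
\begin{equation}\label{gradR}
s\nabla R+w\mf t=\frac{sw}{2HR-s}\big\{(Rk-s)\tau_1-Rb\,\tau_2\big\}\quad\mbox{on }\{s>0\}.
\end{equation}
Since $(2HR-s)^2=s^2+4H\lambda$, formula (\ref{nod}) follows from (\ref{genR}).
\item
If (\ref{nod}) vanishes, then $s\tau_2=RA\tau_2$, and $s\nabla R+w\mf t=0$ by (\ref{gradR}). These equations say that the components of $d(\bar{\mf x}-R\mf n)$ in the directions $\tau_2$ and $\mf n$ vanish. So $\bar{\mf x}-R\mf n$ equals a constant $\mf c$ on some open set. There the analytic function $(\mf e_3\wedge(\mf x-\mf c))\cdot\mf N$ is zero, hence it is zero on $M$. The rotation field about the vertical axis through $\mf c$ is thus tangent to the surface and to its boundary.\qedhere
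\end{enumerate}
\end{proof}

The second correction brings in the topology of $M$.

\begin{prop}\label{p2}
For every $\mu\in\mb R$ we have
\begin{equation}\label{const}
\begin{split}
Q(q-\mu)={}&-\int_M(s^2-2H\mu)^2+2\mu\sum_j\ell_j\cot\gamma_j\,(\sin^2\gamma_j-H\mu)\\
&+2\pi\mu^2\Big(2\chi-\sum_jd_j\cos\gamma_j\Big).
\end{split}
\end{equation}
If $H>0$, $\mu>0$ and $F=F(w):=\min\{\mu,(1-w^2)/H\}$, then
\begin{equation}\label{clip}
\begin{split}
Q(q-F)={}&-\int_M(s^2-2HF)^2+2\int_{\partial M}\cot\gamma\;F\,(s^2-HF)\\
&+2\pi\chi\int_0^1F(u)^2\,du-2\pi\sum_jd_j\int_0^{\cos\gamma_j}F(u)^2\,du.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Let $F$ denote either the constant $\mu$ or the truncated function. In both cases $HF'^2=-2wF'$. The corners of $F$ do no harm, since $A\mf t=0$ almost everywhere on a level set of $w$. We use $|A\mf t|^2=s^2(2Ha-K)$, $|A|^2=4H^2-2K$, (\ref{green}) and Lemma\,\ref{l1} to obtain
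\begin{align*}
Q(q-F)={}&\int_M\big\{-s^4+4HF(1+w^2)-4H^2F^2-4(wF)'s^2a\big\}\\
&+\int_M(2F^2-s^2F'^2)K-\int_{\partial M}\big\{2F\sin\gamma\cos\gamma+aF^2\cot\gamma\big\}.
\end{align*}
The divergence theorem for $wF\,\mf t$ reads
\begin{equation}\label{wF}
\int_M(wF)'s^2a=2H\int_Mw^2F-\int_{\partial M}F\sin\gamma\cos\gamma.
\end{equation}
Inserting this and $a=2H-\kappa\sin\gamma$ on $\partial M$, we get
\begin{equation}\label{both}
\begin{split}
Q(q-F)={}&-\int_M(s^2-2HF)^2+\int_M(2F^2-s^2F'^2)K\\
&+\int_{\partial M}\big\{2\cot\gamma\;F(s^2-HF)+\kappa F^2\cos\gamma\big\}.
\end{split}
\end{equation}
For $F=\mu$, formula (\ref{GB}) with $G(w)=w$ gives (\ref{const}). For the truncated function one checks on both pieces that
$$2F^2-s^2F'^2=G'\quad\mbox{with}\quad G(w):=wF(w)^2+\int_0^wF(u)^2\,du.$$
As $G$ is odd and $F(1)=0$, formula (\ref{GB}) turns (\ref{both}) into (\ref{clip}).
\end{proof}

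The third family consists of the Cartesian components $X^i$ of tangent fields $X$. We write $Q(X):=\sum_{i=1}^3Q(X^i)$. If $X\cdot\nu=0$ on $\partial M$, then
\begin{equation}\label{mean}
\int_MX=-\int_M\mf x\,\dv X.
\end{equation}
By (\ref{robin}), the field $J\mf t=\mf N\wedge\mf e_3=(N^2,-N^1,0)$ is a null direction. We expand around it. To a pair of functions $\xi=(f,g)$ we attach
$$X:=fJ\mf t+g\,\mf t,\qquad Y:=(f^2-g^2)\mf t-2fg\,J\mf t,$$
and we define the operator $D=(D_1,D_2)$ by
\begin{align*}
D_1\xi&:=J\mf t\cdot\nabla f+\dv(g\,\mf t)=\dv X,\\
D_2\xi&:=\mf t\cdot\nabla f-J\mf t\cdot\nabla g=\rot X+2Hwf.
\end{align*}
This is an elliptic system of Cauchy--Riemann type on $\{s>0\}$. From $\dv J\mf t=0$ and $\dv\mf t=-2Hw$ we infer
\begin{align}
\dv JY&=2(fD_1\xi+gD_2\xi),\label{skew}\\
\dv Y&=2(fD_2\xi-gD_1\xi)-2Hw|\xi|^2.\label{mass}
\end{align}

\begin{prop}\label{p3}
Every smooth tangent field with $X\cdot\nu=0$ on $\partial M$ satisfies
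\begin{equation}\label{ros}
\begin{split}
Q(X)={}&\int_M\big\{(\dv X)^2+(\rot X)^2+2HX\cdot AX-4H^2|X|^2\big\}\\
&-2H\int_{\partial M}\cot\gamma\,|X|^2.
\end{split}
\end{equation}
If $X=fJ\mf t+g\,\mf t$ with smooth $f,g$ and $g=0$ on $\partial M$, then
\begin{equation}\label{dirac}
Q(X)=\int_M\big\{|D\xi|^2-4Hwg\,D_1\xi-4H^2g^2\big\}.
\end{equation}
\end{prop}

\begin{proof}
We have $\sum_i|\nabla X^i|^2=|\nabla X|^2+|AX|^2$, $|AX|^2=2HX\cdot AX-K|X|^2$, and Bochner's formula
$$|\nabla X|^2=(\dv X)^2+(\rot X)^2-K|X|^2+\dv(\nabla_XX-X\dv X).$$
The last term contributes $-\int_{\partial M}k\cot\gamma\,|X|^2$. This proves (\ref{ros}).

In the frame $\tau_1,\tau_2$ one finds $X\cdot AX+Y\cdot A\mf t=2Hs^2f^2$, that is,
$$X\cdot AX=2Hs^2f^2+w\dv Y-\dv(wY).$$
On $\partial M$ we have $wY\cdot\nu=-\cot\gamma\,|X|^2$. So the integral of $-2H\dv(wY)$ cancels the boundary term of (\ref{ros}). By (\ref{mass}), the remaining integrand is
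$$(D_1\xi)^2+(D_2\xi-2Hwf)^2+4H^2s^2f^2+4Hw(fD_2\xi-gD_1\xi)-4H^2|\xi|^2,$$
which equals the integrand of (\ref{dirac}).
\end{proof}

\section{Two topological consequences of stability}
The angles $\gamma_1,\gamma_2$ are arbitrary in this section. We begin by truncating the horizontal components of the normal.

\begin{lemma}\label{l3}
A stable capillary surface with $\chi<0$ satisfies $|d_1|+|d_2|\le-\chi$.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item
Let $\mf v$ be a horizontal unit vector and $\varphi:=\mf N\cdot\mf v$. Then $L\varphi=0$ and $B\varphi=0$. The function $\varphi$ does not vanish identically on any boundary curve, as these curves are closed. By (\ref{green}), every linear combination of the restrictions of $\varphi$ to its nodal domains is a null direction of $Q$. If there were three nodal domains, a combination of two restrictions would contradict Lemma\,\ref{l1}\,(iv). So there are at most two.

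At a zero of order $m$, the leading term of $\varphi$ is a harmonic polynomial of degree $m$. At an interior zero, $2m$ nodal arcs meet \cite{Ch}. At a boundary zero, the polynomial satisfies the Neumann condition, and exactly $m$ nodal arcs enter $M$, all transversally. Hence the graph $\{\varphi=0\}\cup\partial M$ has Euler characteristic $-\sum_{\rm int}(m-1)-\frac12\sum_{\partial M}m$. Each component of its complement has Euler characteristic at most one. Consequently,
\begin{equation}\label{euler}
\chi+\sum_{\rm int}(m-1)+\frac12\sum_{\partial M}m\le2.
\end{equation}
\item
We claim that $\varphi$ has a zero of order $m\ge2$ for some $\mf v$. Otherwise $A\mf v\ne0$ for every horizontal unit tangent vector $\mf v$ at every point. Consider the field $V:=(2H-A)\mf t$. On $\{s>0\}$ it equals $s(k\tau_1-b\tau_2)$, which is nonzero because $A\tau_2\ne0$. On $\partial M$ it is transversal, since $b=0$. At a point with $s=0$, all tangent vectors are horizontal. Thus $K\ne0$ there, and $\nabla V=-wK\,\mathrm{Id}$. So all zeros of $V$ have index $+1$. The Poincar\'e--Hopf theorem gives $\chi\ge0$, a contradiction.
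\item
Choose $\mf v$ as in step 2. By the definition of the rotation index, $\varphi$ has at least $2|d_1|+2|d_2|$ distinct zeros on $\partial M$. Hence (\ref{euler}) gives $\chi+|d_1|+|d_2|<2$. The left-hand side is even by (\ref{deg}).\qedhere
\end{enumerate}
\end{proof}

The second restriction comes from (\ref{dirac}). Let $r_2$ denote the number of components of $\partial_2M$.

\begin{lemma}\label{l4}
For a stable capillary surface with $H>0$, the number $r_2+n_+$ is odd.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the space of all $\xi=(f,g)\in L^2(M,\mb R^2)$ which are smooth on $\{s>0\}$ and satisfy $D\xi=0$ there, with $g=0$ on $\partial M$. We show that $\dim\mathcal K\le1$ by stability, whereas $\dim\mathcal K\ge2$ if $r_2+n_+$ is even.

Fix a smooth $\eta:\mb R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $0<2\delta<\min_j\sin\gamma_j$ put $\eta_\delta:=\eta(s/\delta)$. Since $s|\nabla\eta_\delta|\le C$ uniformly in $\delta$, we have
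\begin{equation}\label{cut}
\int_M|D(\eta_\delta\xi)|^2\le C\int_{\{0<s\le2\delta\}}|\xi|^2\to0\quad(\delta\to0)\qquad\mbox{for }\xi\in\mathcal K.
\end{equation}
\begin{enumerate}
\item
Let $\xi\in\mathcal K$ and $X=fJ\mf t+g\,\mf t$. By (\ref{dirac}) and (\ref{cut}), $Q(\eta_\delta X)\to-4H^2\int_Mg^2$. In particular, $\eta_\delta X$ is bounded in $H^1$. Hence $X\in H^1$, and weak lower semicontinuity gives $Q(X)\le-4H^2\int_Mg^2$. From (\ref{mean}) and (\ref{cut}) we get $\int_MX=0$. Stability now implies $g=0$ and $Q(X^i)=0$ for each $i$. Then $f$ is locally constant on $\{s>0\}$. If it vanishes on one component, Lemma\,\ref{l1}\,(iv) yields $X=0$. Thus $\dim\mathcal K\le1$.

\item
Let $\delta$ be a regular value of $s$ and $M_\delta:=\{s\ge\delta\}$. We split $\partial M_\delta$ into
$$C^+:=\partial_2M\cup\{s=\delta,\ w>0\},\qquad C^-:=\partial_1M\cup\{s=\delta,\ w<0\},$$
and we now write $\nu$ for the exterior conormal of $M_\delta$. If $J$ is regarded as multiplication by $i$, then $Y=(f-ig)^2\mf t$. So at each boundary point the conditions $Y=\pm|Y|\nu$ define two lines $\Lambda^\pm$ in the $\xi$-plane. They are the null lines of the quadratic form $\xi\mapsto JY\cdot\nu$. We impose
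\begin{equation}\label{bc}
\xi\in\Lambda^+\ \mbox{ on }C^+,\qquad\xi\in\Lambda^-\ \mbox{ on }C^-.
\end{equation}
On $\partial M$ this means $g=0$. The problem is an elliptic Riemann--Hilbert problem. By (\ref{skew}), the operator $D$ with these conditions is skew-adjoint in $L^2(M_\delta,\mb R^2)$, with compact resolvent. The same is true for any other choice of $\Lambda^+$ or $\Lambda^-$ on each boundary circle. We claim that
\begin{equation}\label{par}
\dim\ker D\equiv r_2+n_+\pmod2\qquad\mbox{under (\ref{bc})}.
\end{equation}

\item
The parity of the kernel is constant along continuous families of real skew-adjoint Fredholm operators \cite{AtS}. So we may replace $D$ by $D^0\xi:=(D_1\xi+Hwg,\,D_2\xi-Hwf)$. For a solution of $D^0\xi=0$, relations (\ref{skew}) and (\ref{mass}) give $\dv Y=\dv JY=0$. In a conformal coordinate $\zeta$ this means that $\psi^2d\zeta$ is a holomorphic one-form, where
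$$\psi:=(f+ig)\sqrt{2\,\partial x^3/\partial\zeta}.$$
Near each circle of $C^+$ we take $\zeta=\rho+i\vartheta$ with $-\rho_0<\rho\le0$ and $\vartheta\in\mb R/2\pi\mb Z$. Then $\psi$ is holomorphic. It is periodic in $\vartheta$ if the winding number $\iota$ of $\mf t$ relative to $\nu$ along the circle is even, and antiperiodic otherwise. The lines $\Lambda^+$ and $\Lambda^-$ correspond to $\im\psi=0$ and $\re\psi=0$.

With the condition $\xi\in\Lambda^-$ on all of $\partial M_\delta$, the operator $D^0$ is injective. Indeed, $\int_{\partial M_\delta}Y\cdot\nu=0$ forces $\psi^2d\zeta$ to vanish on the boundary, hence everywhere. Being skew-adjoint, the operator is then invertible. So for smooth real data $u$ on $C^+$ of the right periodicity, there is a unique solution of $D^0\xi=0$ with $\re\psi=u$ on $C^+$ and $\xi\in\Lambda^-$ on $C^-$. Put $Tu:=\im\psi|_{C^+}$. The kernel of $D^0$ under (\ref{bc}) is isomorphic to $\ker T$. The divergence theorem for $JY$ and $Y$ gives
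$$\int_{C^+}u\,Tu\,d\vartheta=0,\qquad\int_{C^+}\big\{u^2-(Tu)^2\big\}\,d\vartheta=\int_{C^-}|Y|.$$
Thus $T$ extends to a bounded skew-adjoint operator on $L^2(d\vartheta)$, and $\int_{\partial M_\delta}|Y|=2\|u\|^2$.

A holomorphic form is bounded on interior compact sets by a multiple of its $L^1$-norm on the boundary. Therefore the expansion $\psi=\sum c_ne^{n\zeta}$, with $n\in\mb Z$ or $n\in\mb Z+\frac12$, satisfies $|c_n|\le Ce^{-|n|\rho_0/2}\|u\|$ for $n\le0$. If $\mathcal H$ denotes the Hilbert transform on each circle, then
$$Tu-\mathcal Hu=\im c_0+2\im\sum_{n<0}c_ne^{in\vartheta}.$$
So $T-\mathcal H$ is a smoothing operator. It follows that $\ker T$ consists of smooth functions and has the same parity as $\ker\mathcal H$. The dimension of the latter is the number of circles in $C^+$ with even $\iota$.

On $\partial_2M$ we have $\iota=0$. The remaining circles of $C^+$, say $m$ in number, bound $U:=\{s\le\delta,\ w>0\}$. Vertical projection trivializes the tangent bundle over $U$ and maps $\mf t$ to $-w\bar{\mf N}$. Hence the total index of $\mf t$ in $U$ is $n_+$. The Poincar\'e--Hopf theorem gives $\sum\iota\equiv n_++\chi(U)\equiv n_++m$ modulo two. The number of these circles with even $\iota$ is therefore congruent to $m+\sum\iota\equiv n_+$. This proves (\ref{par}).

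\item
Suppose that $r_2+n_+$ is even. The positive eigenvalues of $D^*D=-D^2$ have even multiplicity because $D$ is real and skew-adjoint. By (\ref{par}), the kernel has even dimension too. The pair $(\eta_\delta,0)$ satisfies (\ref{bc}), and (\ref{cut}) applies to $(1,0)\in\mathcal K$. So the lowest eigenvalue $\sigma_\delta^2$ of $D^*D$ tends to zero with $\delta$. We obtain two-dimensional spaces $E_\delta$ of smooth pairs satisfying (\ref{bc}) and $\|D\xi\|=\sigma_\delta\|\xi\|$ in $L^2(M_\delta)$.

Fix an admissible $\delta_0$ and put $\beta:=(1-\eta_{\delta_0})\operatorname{sign}w$. For $\delta<\delta_0$, condition (\ref{bc}) gives $\beta Y\cdot\nu\ge0$ on $\partial M_\delta$. Hence (\ref{mass}) implies
$$2H\int_{M_\delta}\beta w|\xi|^2\le\int_{M_{\delta_0}}|\nabla\beta|\,|\xi|^2+2\sigma_\delta\int_{M_\delta}|\xi|^2\qquad\mbox{for }\xi\in E_\delta.$$
Here $\beta w\ge0$ everywhere, and $\beta w\ge(1-\delta_0^2)^{1/2}$ outside $M_{\delta_0}$. For small $\delta$ we conclude $\|\xi\|_{L^2(M_\delta)}\le C\|\xi\|_{L^2(M_{\delta_0})}$, with $C$ independent of $\delta$.

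Choose bases of $E_\delta$ which are orthonormal in $L^2(M_{\delta_0})$. By the elliptic estimates in the interior and at $\partial M$, they are bounded in $H^1$ on compact subsets of $\{s>0\}$. A subsequence converges, strongly in $L^2(M_{\delta_0})$, to two linearly independent elements of $\mathcal K$. This contradicts step 1.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem\,\ref{t1}]
Assume that $\mf x$ is stable but not a surface of revolution about a vertical axis. By (A), the genus $p$ of $M$ is positive, and so $\chi<0$. By (B), both $\partial_1M$ and $\partial_2M$ are nonempty.
\begin{enumerate}
\item
Let $H=0$. Then $K=-k^2-b^2$, and (\ref{wF}) with $F=1$ reads $\int_{\partial M}\sin\gamma\cos\gamma=\int_Ms^2k$. With the Gauss--Bonnet theorem, (\ref{const}) becomes
$$Q(q-\mu)=-\int_M\big\{(s^2-\mu k)^2+\mu^2b^2\big\}+2\pi\chi\mu^2.$$
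This is negative for every $\mu$, in particular for the mean value of $q$. The contradiction proves case (a).

\item
From now on let $H>0$. As $\lambda$ runs through $[0,\infty)$, the integral $\int_MsR$ with $R$ from Proposition\,\ref{p1} takes all values in $[H^{-1}\int_Ms^2,\infty)$ for the upper sign, and all values in $(-\infty,0]$ for the lower sign. By that proposition $Q(q-sR)<0$, so none of these values can equal $\int_Mq$. Hence, for arbitrary angles,
\begin{equation}\label{regime}
0<H\int_Mq<\int_Ms^2.
\end{equation}

\item
Let $\gamma_1,\gamma_2\ge\frac\pi2$. By (\ref{regime}) there is a $\mu\in(0,1/H)$ such that $F=\min\{\mu,s^2/H\}$ satisfies $\int_M(q-F)=0$. The first two terms in (\ref{clip}) are nonpositive, since $\cot\gamma\le0$ and $0\le HF\le s^2$. With $c:=\max_j|\cos\gamma_j|<1$, Lemma\,\ref{l3} yields
$$Q(q-F)\le2\pi\chi\int_0^1F^2\,du+2\pi\big(|d_1|+|d_2|\big)\int_0^cF^2\,du\le2\pi\chi\int_c^1F^2\,du<0.$$
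This contradicts stability and proves case (b).

\item
Let $\gamma_1,\gamma_2\le\frac\pi2$. We have to show that $\mf x$ is exceptional. We first bound the topology as in \cite{Ros,HS}. Let $r\ge2$ be the number of boundary curves. The fields with $\dv X=\rot X=0$ and $X\cdot\nu=0$ form a space of dimension $2p+r-1$, and they have mean value zero by (\ref{mean}). If $2p+r-1\ge4$, some such field $X\ne0$ also satisfies $\int_MJX=0$. Since $|\nabla JX|=|\nabla X|$, the value $Q(JX)$ is given by (\ref{ros}) with $X\cdot AX$ replaced by $JX\cdot AJX$. Thus
$$Q(X)+Q(JX)=-4H^2\int_M|X|^2-4H\int_{\partial M}\cot\gamma\,|X|^2<0,$$
which is impossible. Hence $p=1$, $r=2$, $r_2=1$ and $\chi=-2$.

By Lemma\,\ref{l4} and (\ref{deg}), the number $n_+=-1+\frac12(d_1-d_2)$ is even. By Lemma\,\ref{l3}, $|d_1|+|d_2|\le2$. We conclude $|d_1-d_2|=|d_1|+|d_2|=2$.

\item
It remains to exclude that both boundary curves are embedded. In that case we may assume, after a reflection and a scaling, that $d_1=-1$, $d_2=1$ and $H=1$. Then $n_+=-2$ and $W_1<0<W_2$. We abbreviate $c_j:=\cos\gamma_j\ge0$ and $s_j:=\sin\gamma_j$. From (\ref{flux}) we get $\int_Mw<0$ and $s_1\ell_1<s_2\ell_2$.

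Both truncations $w^\pm:=\max\{\pm w,0\}$ are nontrivial, because $n_+\ne0$ and $\int_Mw<0$. The function $w^+$ vanishes on $\partial_2M$, and $w^-$ vanishes on $\partial_1M$. By (\ref{green}) and (\ref{robin}),
$$Q(w^+)=-2\frac{c_1}{s_1}(\ell_1+\pi s_1)\le0,\qquad Q(w^-)=-2\frac{c_2}{s_2}(\ell_2-\pi s_2).$$
For some $\theta>0$ the function $\theta w^+-w^-$ has mean value zero, so $\theta^2Q(w^+)+Q(w^-)\ge0$. If $c_2=0$, this forces $c_1=0$, which was excluded in step 3. Hence $c_2>0$, and we obtain
\begin{equation}\label{len}
s_1\ell_1<s_2\ell_2\le\pi s_2^2.
\end{equation}

Let $\mu$ be the mean value of $q$. By (\ref{flux}) and (\ref{mink}),
$$2\int_Mq=\int_M(1+w^2+2c_2w)-2(c_1+c_2)W_1\ge\int_Ms_2^2,$$
that is, $s_2^2\le2\mu$. We insert this and (\ref{len}) into (\ref{const}) and find
\begin{align*}
Q(q-\mu)&\le2\mu\,c_1s_1\ell_1+2\mu\,c_2\frac{\ell_2}{s_2}(s_2^2-\mu)+2\pi\mu^2(-4+c_1-c_2)\\
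&\le4\pi c_1\mu^2+2\pi c_2\mu^2+2\pi\mu^2(-4+c_1-c_2)\\
&=2\pi\mu^2(3c_1-4)<0.
\end{align*}
This contradicts stability. So $\mf x$ is exceptional, and case (c) is proved.\qedhere
\end{enumerate}
\end{proof}

We end with a consequence which also covers one acute and one obtuse angle.

\begin{corollary}\label{c2}
Let $\mf x$ be a stable capillary surface in a slab with arbitrary angles $\gamma_1,\gamma_2\in(0,\pi)$. If every boundary curve has rotation index one with respect to $\mf n$, then the genus of $M$ is even.
\end{corollary}

\begin{proof}
For $H=0$, step 1 above shows $\chi\ge0$, so the genus $p$ is zero. For $H>0$, formula (\ref{deg}) gives $r_2+n_+=1-p$, and Lemma\,\ref{l4} applies.
\end{proof}

\end{document}
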